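\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ones}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\logdet}{logdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\err}{err}

\title{Lewis weights are complete for parallel time $\sqrt p$}
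\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the output of any Boolean circuit of depth $T$ can be read off from a single $\ell_p$-Lewis weight of an explicit matrix with $m$ rows, where $p=O(T^2\log^3 m)$. Approximating that weight within a factor $m^{p/40}$ is enough. Consequently, no algorithm with polynomial work computes Lewis weights in depth $p^{1/2-c}\polylog(m)$ for a constant $c>0$, unless the $\NC$ hierarchy collapses and all of $\PP$ can be decided in subpolynomial space. The exponent $1/2$ is best possible: we also show that $O(\sqrt p\log^3(mp/\eps))$ leverage score computations suffice for relative error $\eps$. Likewise, under the same hypothesis, the parallel complexity of approximating the John ellipsoid is $\eps^{-1/2\pm o(1)}$, up to factors polylogarithmic in $m$.
\end{abstract}

\section{Introduction}

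Lewis weights~\cite{Lew78} assign to each row of a matrix a score that reflects its influence in the $\ell_p$-norm. They are used for row sampling~\cite{CP15}, in the barriers behind fast interior point methods~\cite{LS19}, and in experimental design~\cite{FLPS22}.

Call $A\in\R^{m\times n}$, with rows $a_i^\top$, \emph{non-degenerate} if it has rank $n$ and no zero row. Its \emph{leverage scores} are $\sigma(A)_i:=a_i^\top(A^\top A)^{-1}a_i$.

\begin{definition}[Lewis weights]
The $\ell_p$-Lewis weights $\sigma_p(A)$ of a non-degenerate $A$ are the unique $w\in\R^m_{>0}$ with $w=\sigma(\Diag(w)^{1/2-1/p}A)$. An \emph{$\eps$-estimate} is a vector $\widehat w$ with $(1-\eps)w\le\widehat w\le(1+\eps)w$.
\end{definition}

As $p\to\infty$, the weights approach a $D$-optimal design. They then determine the John ellipsoid, the smallest ellipsoid containing all the points $\pm a_i$. We measure its size by
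\[
\cJ(A):=\max\Big\{\tfrac1n\logdet M\;:\;M\succ0,\ a_i^\top Ma_i\le1\text{ for all }i\in[m]\Big\}.
\]
An additive error $\eps$ in $\cJ(A)$ corresponds to a factor $e^{\eps/2}$ in the $n$-th root of the volume.

Gribling, Sidford, and Zhang~\cite{GSZ26} ask how many leverage score computations are needed to estimate $\sigma_p(A)$. The known answers depend logarithmically on the dimension and on the accuracy, but polynomially on $p$. Each leverage score computation takes polylogarithmic parallel time. This leads to a question that does not presuppose any particular type of algorithm:
\begin{center}
\emph{Is a polynomial dependence on $p$ inherent in the parallel time\\ needed for Lewis weights, and if so, with which exponent?}
\end{center}
We show that it is inherent, barring a collapse of complexity classes, and that the exponent is $1/2$.

\subsection{Prior work}

Cohen and Peng~\cite{CP15} gave a fast contractive iteration for $p<4$. For $p\ge4$, Fazel, Lee, Padmanabhan, and Sidford~\cite{FLPS22} obtained $\eps$-estimates from $O(p^3\log(mp/\eps))$ leverage score computations. Gribling, Sidford, and Zhang~\cite{GSZ26} reduced this to $O(p^2\log(m/\eps))$ by a local form of relative smoothness. Padmanabhan~\cite{Pad26} then proved that the plain fixed-point iteration needs only $O(p\log(mp/\eps))$ steps, and reports that Li Chen obtained this bound independently. For the John ellipsoid, Cohen, Cousins, Lee, and Yang~\cite{CCLY19} use $O(\eps^{-1}\log(m/n))$ computations. Li et al.~\cite{LYJGH26} obtain faster convergence after an instance-dependent initial cost.

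Much less is known about lower bounds. Fazel et al.\ point out that an iteration count of $O(\log(mp/\eps))$ would put linear programming in polylogarithmic depth. For this reason they expect the polynomial dependence on $p$ to be hard to remove. Their observation concerns a logarithmic dependence on $p$, and it does not exclude a bound such as $p^{0.01}$. The same is true of the $\PP$-hardness results for approximate linear programming~\cite{Ser91} and for exact positive linear programming~\cite{TX98}. Closest in spirit to our reduction is the work of Kalai, Raz, and Regev~\cite{KRR16}, who use algebraic proof systems to show that linear programs with preprocessing are hard to approximate in small space. We know of no earlier result that rules out any positive power of $p$ for general algorithms.

\subsection{Our results}

Our main theorem says that $\ell_p$-Lewis weights can simulate an arbitrary computation with about $\sqrt p$ sequential steps. The width of the computation affects $p$ only through logarithms.

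\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Given a Boolean circuit of size $S\ge16$ and depth $T\le S$, together with its input, one can construct in work space $O(\log m)$ a non-degenerate matrix $A\in[-1,1]^{m\times n}$ whose entries are multiples of $1/n$, where
\[
S\le m\le S^{C(1+\log T/\log\log S)}\qquad\text{and}\qquad m\le n^4 .
\]
For every $p\ge CT^2\log^3m$, this matrix satisfies
\[
\begin{array}{llll}
\text{if the circuit accepts:}&\sigma_p(A)_1\ge n^{-p/8},&\sigma_p(A)_2\le0.01,&\cJ(A)\le J_0;\\[4pt]
\text{if the circuit rejects:}&\sigma_p(A)_1\le n^{-3p/8},&\sigma_p(A)_2\ge0.45,&\cJ(A)\ge J_0+\dfrac{1}{CT^2\log^2m}.
\end{array}
\]
The numbers $m$, $n$, and $J_0$ are explicit and depend only on $S$ and $T$.
\end{theorem}

For $T=\polylog(S)$ this is an ordinary logspace reduction of polynomial size. For larger $T$ it has quasi-polynomial size and uses polylogarithmic space. The two regimes give two different consequences.

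\begin{theorem}\label{thm:lower}
Fix $c>0$. Suppose that logspace-uniform circuits solve one of the following tasks for all non-degenerate $A\in[-1,1]^{m\times n}$ whose entries are multiples of $1/n$.
\begin{itemize}
\item[(a)] For even $p\ge4$, approximate a specified $\ell_p$-Lewis weight within a factor $m^{p/40}$, in size $\poly(m,p)$ and depth $p^{1/2-c}\polylog(m)$.
\item[(b)] Do the same with additive error $1/5$ in place of the factor $m^{p/40}$.
\item[(c)] Approximate $\cJ(A)$ with additive error $\eps$, in size $\poly(m,1/\eps)$ and depth $\eps^{-1/2+c}\polylog(m)$.
\end{itemize}
Then $\NC=\NC^j$ for some fixed $j$. Moreover, for every $a>0$, every language in $\PP$ can be decided in space $O(\ell^{a})$ on inputs of length $\ell$.
\end{theorem}

Both conclusions are widely believed to be false, and the failure of either one gives the lower bound. Some hypothesis is unavoidable, because an unconditional bound would separate $\PP$ from $\NC$.

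Theorem~\ref{thm:lower} applies in particular to the question of~\cite{GSZ26}. Exact leverage scores can be computed in $\NC^2$~\cite{Csa76}. So the theorem rules out $p^{1/2-c}\polylog(m)$ rounds of leverage score computations on numbers of polynomial bit length. This remains true if each round may also solve polynomially many linear systems, take Newton steps, or run any other $\NC$ routine.

The approximation factor in (a) is the largest possible up to the constant in the exponent. Indeed, one leverage score computation gives every Lewis weight within a factor $m^{p/4}$ (Lemma~\ref{lem:facts}). The exponent $1/2$ cannot be raised either.

\begin{theorem}\label{thm:upper}
For $p\ge4$ and $\eps\in(0,1)$, an $\eps$-estimate of $\sigma_p(A)$ can be computed from the leverage scores of $O(\sqrt p\log^3(mp/\eps))$ matrices $DA$ with $D$ diagonal. For even $p$ and rational $A$ of total bit length $b$, this can be done by uniform circuits of size $\poly(b,p,\log(1/\eps))$ and depth $\sqrt p\,\polylog(bp/\eps)$. Similarly, $\cJ(A)$ can be approximated with additive error $\eps$ in size $\poly(b,1/\eps)$ and depth $\eps^{-1/2}\polylog(b/\eps)$.
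\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:upper} are what we mean by completeness for parallel time $\sqrt p$. For example, fix $j\ge3$ and let $p=\Theta(\log^{2j}m)$ be even. Then estimating Lewis weights to constant accuracy is in $\NC^{j+O(1)}$, and it is hard for $\NC^{j-2}$ under logspace reductions. Table~\ref{tab} compares our bounds with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Rounds & Status & Reference\\ \hline\hline
$O(p^3\log(mp/\eps))$ & sufficient & \cite{FLPS22}\\
$O(p^2\log(m/\eps))$ & sufficient & \cite{GSZ26}\\
$O(p\log(mp/\eps))$ & sufficient & \cite{Pad26}\\ \hline
$O(\sqrt p\log^3(mp/\eps))$ & sufficient & Theorem~\ref{thm:upper}\\
$p^{1/2-c}\polylog(m)$ & insufficient, unless $\NC$ collapses & Theorem~\ref{thm:lower}\\ \hline
\end{tabular}
\caption{Rounds of leverage score computation needed to estimate $\sigma_p(A)$ when $p\ge4$.}
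\label{tab}
\end{table}

\subsection{Approach}

The textbook encoding of a circuit as a convex program has one variable per gate. Errors can double at each layer, so this encoding needs accuracy $2^{-T}$, and hence exponentially large $p$. We need an encoding in which errors only add up from one layer to the next.

We obtain one from the sum-check protocol~\cite{LFKN92}, applied layer by layer as in Goldwasser, Kalai, and Rothblum~\cite{GKR15}. A false claim in this protocol stays false after one more round with probability close to $1$. We write down all states of the verifier and all possible messages. For $T=\polylog(S)$ there are only polynomially many, as in the logspace verifiers for $\NC$ of Fortnow and Lund~\cite{FL93}. Passing from such a verifier to a linear program goes back to Condon~\cite{Con89}. We express the consistency of messages by complementary sets, a device from the hardness of set cover~\cite{LY94,Fei98}. The result is a set system that contains an exact partition if the circuit accepts. If it rejects, some bounded function $u$ has its average over every set smaller than its global average by $\gamma=\Omega(1/(T\log S))$.

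The square root comes from the curvature of the logarithm. We turn each set into a group of rows with Hadamard sign patterns, which makes the Lewis ellipsoid diagonal. The problem is then, roughly, to maximize the average of $\ln\xi_j$ while the average of $\xi$ over each set is at most $1$. A partition makes $\xi=\ones$ optimal. In the other case, moving a distance $s$ along $u$ and rescaling gains $s\gamma-O(s^2)$, so the optimum increases by $\Omega(\gamma^2)$. Lewis weights detect such a change once $p\gg\gamma^{-2}\log m$. We add rows that become active only in this case, and one column that amplifies their effect to a factor $n^{\Omega(p)}$.

For the upper bound we use an implicit version of accelerated Bregman descent (cf.~\cite{Tse08}). We show that each implicit step has a polylogarithmic relative condition number. It can therefore be computed by the relatively smooth method of~\cite{BBT17,LFN18}, applied locally as in~\cite{GSZ26}.

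\subsection{Preliminaries: paper organization and notation}

Sections~\ref{sec:sets} and~\ref{sec:matrix} prove Theorem~\ref{thm:main}. Section~\ref{sec:cons} deduces Theorem~\ref{thm:lower}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}.

\paragraph{General notation.} Powers, maxima, and inequalities of vectors are entrywise. Circuits have fan-in two. The class $\NC^j$ consists of the languages with logspace-uniform circuits of polynomial size and depth $O(\log^j\ell)$, and $\NC=\bigcup_j\NC^j$. We use two theorems of Borodin~\cite{Bor77}. For $s\ge\log\ell$, space $s$ can be simulated by uniform circuits of size $2^{O(s)}$ and depth $O(s^2)$. Circuits of depth $s$ that are constructible in space $s$ can be evaluated in space $O(s)$.

\paragraph{Lewis weight notation.} Throughout, $p\ge4$, $\beta:=p/2-1$, and $\alpha:=1/\beta$. For $v\in\R^m_{>0}$ put
\[
G(v):=A^\top\Diag(v)A,\qquad \tau_i(v):=a_i^\top G(v)^{-1}a_i .
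\]
Evaluating $\tau(v)$ takes one leverage score computation. Let $v_*:=\sigma_p(A)^{1-2/p}$, $M_*:=G(v_*)^{-1}$, and $t_i:=a_i^\top M_*a_i$. Since Lewis weights are leverage scores of a rescaled matrix,
\begin{equation}\label{eq:basic}
\sigma_p(A)_i=t_i^{p/2},\qquad [v_*]_i=t_i^\beta,\qquad t_i\le1,\qquad \textstyle\sum_i\sigma_p(A)_i=n .
\end{equation}
As in~\cite{GSZ26}, $M_*$ is the unique stationary point of the strictly convex function
\[
\mathcal F_{\rm mat}(M):=-\logdet M+\tfrac2p\sum_i(a_i^\top Ma_i)^{p/2},\qquad
\nabla\mathcal F_{\rm mat}(M)=-M^{-1}+\sum_i(a_i^\top Ma_i)^\beta a_ia_i^\top .
\]

\section{From circuits to set systems}\label{sec:sets}

This section contains the combinatorial half of the reduction. A \emph{$k$-uniform set system} on $[N]$ is a list $\cB$ of $k$-element subsets of $[N]$. For $u\in\R^N$, write $u[B]$ for the average of $u$ over $B$ and $\bar u$ for its average over $[N]$.

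\begin{definition}
The system $\cB$ is \emph{partitionable} if some of its sets form a partition of $[N]$. It is \emph{$\gamma$-deficient} if there is $u\in[-1,1]^N$ with $u[B]\le\bar u-\gamma$ for all $B\in\cB$.
\end{definition}

\begin{proposition}\label{prop:sets}
Given a circuit and input as in Theorem~\ref{thm:main}, one can construct in space $O(\log(N+|\cB|))$ a $k$-uniform set system $\cB$ on $[N]$ that is partitionable if the circuit accepts and $\gamma$-deficient if it rejects. Here $1/\gamma=O(T\log S)$ is an integer, $N\ge S$, and $N+|\cB|\le S^{O(1+\log T/\log\log S)}$. The numbers $N,|\cB|,k,\gamma$ depend only on $S$ and $T$.
\end{proposition}

\subsection{The sum-check graph}

We first apply the standard logspace transformation that repeats every gate at every time step and converts to NAND gates. After multiplying $S$ and $T$ by constants, the circuit has layers $0,\dots,T-1$ with at most $S$ gates each. Layer $0$ holds known bits. Every later gate is the NAND of two, possibly equal, gates of the preceding layer. The output gate is in layer $T-1$. Set
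\[
h:=\big\lceil\sqrt{\log_2S}\,\big\rceil,\qquad d:=\lceil\log S/\log h\rceil,\qquad L:=Td .
\]
Let $q$ be the least prime with $q\ge6h(L+1)$. Put $\F:=\F_q$ and $\HH:=\{0,\dots,h-1\}\subseteq\F$. We index each layer by $\HH^d$, adding dummy gates without wires where necessary.

The polynomial $\phi(s):=1-s(s-1)/2$ takes the values $1,1,0$ at $s=0,1,2$. For $1\le t<T$, let $U_t(z)$ be the sum of the input values of gate $z$ in layer $t$. Choose $U_0(z)\in\{0,2\}$ so that $\phi(U_0(z))$ is the bit held at $z$. Then every gate has value $\phi(U_t(z))$. Finally, let $U_T(z)$ be the output bit, for every $z\in\HH^d$. For $t\in[T]$ we have
\[
U_t(z)=\sum_{x\in\HH^d}W_t(z,x)\,\phi(U_{t-1}(x)),
\]
where $W_t(z,x)$ counts the wires from $x$ to $z$ if $t<T$, and $W_T(z,x)$ indicates that $x$ is the output gate.

Let $\widetilde U_t$ and $\widetilde W_t$ be the polynomials over $\F$ that extend $U_t$ and $W_t$ and have degree less than $h$ in each variable. Put $P_t(z,x):=\widetilde W_t(z,x)\,\phi(\widetilde U_{t-1}(x))$. Then
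\begin{equation}\label{eq:lde}
\widetilde U_t(z)=\sum_{x\in\HH^d}P_t(z,x)\qquad\text{for all }z\in\F^d,
\end{equation}
because both sides have degree less than $h$ in each $z_j$ and they agree on $\HH^d$. For $g\in\F[X]$, write $\Sigma(g):=\sum_{a\in\HH}g(a)$.

The graph has $L+1$ levels. From top to bottom they are
\[
(T,1),\dots,(T,d),\ (T-1,1),\ \dots,\ (1,d),\ (0,1).
\]
Level $(t,j)$ has a node $v=(t,j,z,r)$ for each pair $z,r\in\F^d$. The \emph{true label} of $v$ is the polynomial
\[
g_v(X):=\sum_{x_{j+1},\dots,x_d\in\HH}P_t\big(z,(r_1,\dots,r_{j-1},X,x_{j+1},\dots,x_d)\big)\qquad\text{if }t\ge1,
\]
and the constant $g_v:=\widetilde U_0(z)/h$ if $t=0$.

A node $v$ with $t\ge1$ has one outgoing edge $e=(v,a)$ for each $a\in\F$. Let $r'$ be $r$ with its $j$-th entry replaced by $a$. The head $v'$ of $e$, and a map $\psi_e:\F[X]\to\F$, are given by
\[
\begin{array}{lll}
v'=(t,j+1,z,r'),&\psi_e(g)=\Sigma(g)&\text{if }j<d,\\[2pt]
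v'=(t-1,1,r',z),&\psi_e(g)=\widetilde W_t(z,r')\,\phi(\Sigma(g))&\text{if }j=d.
\end{array}
\]

\begin{lemma}\label{lem:graph}
The graph has the following properties.
\begin{itemize}
\item[(i)] Every node below the top level has exactly $q$ incoming edges.
\item[(ii)] Every true label has degree less than $3h$, and $g_v(a)=\psi_e(g_{v'})$ for every edge $e=(v,a)$ with head $v'$.
\item[(iii)] For every top node $v$, the value $\Sigma(g_v)$ is the output bit.
\end{itemize}
\end{lemma}

\begin{proof}
The head of an edge determines $a$ and all of the tail except the overwritten entry $r_j$, which is arbitrary. This gives (i). The degree bound holds because $\phi$ is quadratic. By \eqref{eq:lde} and the choice of the bottom labels,
\[
\Sigma(g_{(t,1,z,r)})=\widetilde U_t(z)\qquad\text{for }0\le t\le T .
\]
Since $\widetilde U_T$ is constant, (iii) follows. For $j=d$ we get $g_v(a)=P_t(z,r')=\psi_e(g_{v'})$. For $j<d$, the identity $g_v(a)=\Sigma(g_{v'})$ is immediate from the definition of the labels.
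\end{proof}

\subsection{The set system}

We call a polynomial of degree less than $3h$ \emph{admissible} at a node according to the following rule. At a top node it must satisfy $\Sigma(g)=1$. At a bottom node it must be the true label. At all other nodes there is no condition.

Identify $\F$ with a subset of $\{0,1\}^{\lceil\log_2q\rceil}$. Let $\cX$ be the list of the functions $\chi(a)=(-1)^{\ip ya+y_0}$, over all bit vectors $y$ and bits $y_0$. Then $|\cX|\le4q$, and for all $a,a'\in\F$,
\begin{equation}\label{eq:chi}
\sum_{\chi\in\cX}\chi(a)=0,\qquad\sum_{\chi\in\cX}\chi(a)\chi(a')=|\cX|\cdot\mathbb I[a=a'] .
\end{equation}
Put $k:=q|\cX|$. The ground set consists of all pairs $(e,\chi)$ with $e$ an edge and $\chi\in\cX$, together with $k/2$ \emph{private points} for each top node and each bottom node. Its size is $N=(L+1)q^{2d}k$.

For each node $v$ and each $g$ admissible at $v$, the system $\cB$ has a set $B(v,g)$. It consists of
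\begin{itemize}
\item the pairs $(e,\chi)$ such that $e=(v,a)$ leaves $v$ and $\chi(g(a))=+1$,
\item the pairs $(e,\chi)$ such that $e$ enters $v$ and $\chi(\psi_e(g))=-1$, and
\item the private points of $v$.
\end{itemize}
Exactly two of these three parts are present. Each has size $k/2$, by \eqref{eq:chi} and Lemma~\ref{lem:graph}(i). So $\cB$ is $k$-uniform.

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
For an edge $e=(v,a)$ with head $v'$, let $c_e:=g_v(a)=\psi_e(g_{v'})$.

Suppose the circuit accepts. Then every true label is admissible, by Lemma~\ref{lem:graph}. The pair $(e,\chi)$ lies in $B(v,g_v)$ exactly when $\chi(c_e)=+1$, and in $B(v',g_{v'})$ exactly when $\chi(c_e)=-1$. It lies in no set of any other node. Each private point is covered once. Hence the sets $B(v,g_v)$ partition the ground set.

Suppose the circuit rejects. Define $u(e,\chi):=\chi(c_e)$. Put $u:=1$ on the private points of bottom nodes and $u:=0$ on those of top nodes. By \eqref{eq:chi}, $\bar u=1/(2(L+1))$. Writing $\mathbb I[\chi(a)=\pm1]=(1\pm\chi(a))/2$ and using \eqref{eq:chi} again, we find that the sum of $u$ over $B(v,g)$ is
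\[
\frac{|\cX|}2\Big(\#\{e=(v,a):g(a)=g_v(a)\}-\#\{e\text{ entering }v:\psi_e(g)=c_e\}\Big)+\frac k2\,\mathbb I[v\text{ is a bottom node}].
\]
If $g=g_v$, then $v$ is not a top node, by Lemma~\ref{lem:graph}(iii). The incoming edges contribute $-k/2$, and either the outgoing edges or the private points contribute $k/2$. So the sum is $0$. If $g\ne g_v$, then $v$ is not a bottom node, and $g$ agrees with $g_v$ at fewer than $3h$ points. So the sum is at most $3h|\cX|/2\le k/(4(L+1))$. In both cases $u[B(v,g)]\le\bar u-\gamma$ with $\gamma:=1/(4(L+1))$.

For the size, note that $|\cB|\le(L+1)q^{2d+3h}$. Both $d$ and $h$ are $O(\log S/\log\log S)$, and $\log q=O(\log T+\log\log S)$. This gives the stated bounds. The only polynomials from the circuit that the construction evaluates are $\widetilde W_t$ and $\widetilde U_0$. These are sums, over wires or input bits, of products of Lagrange polynomials. So $O((d+h)\log q)$ bits of work space suffice.
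\end{proof}

\section{From set systems to Lewis weights}\label{sec:matrix}

We now turn the set system of Proposition~\ref{prop:sets} into a matrix and analyze the accepting and rejecting cases separately.

\subsection{The matrix and its Lewis ellipsoid}

Put $\zeta:=\gamma^2/10^5$. Replace the system by $\max\{|\cB|,(2/\zeta)^4\}$ copies on disjoint ground sets. This preserves partitionability and $\gamma$-deficiency. With $n:=N+1$ for the new value of $N$, we have
\begin{equation}\label{eq:n}
\zeta/2\ge n^{-1/4}\qquad\text{and}\qquad|\cB|\le N^2 .
\end{equation}
Choose a multiple $\varrho\in(0,1]$ of $1/n$ such that
\[
\kappa:=\varrho^2N/k\in[1-2\zeta,\,1-\zeta].
\]
This is possible because the permitted values of $\varrho$ form an interval of length at least $\frac\zeta2\sqrt{k/N}\ge1/n$.

Index the columns by $0,1,\dots,N$. Let $K$ be the power of two with $n\le K<2n$. Let $\Gamma\in\{\pm1\}^{K\times n}$ consist of $n$ columns of the Walsh--Hadamard matrix, so that $\Gamma^\top\Gamma=KI$. The matrix $A$ has the following groups of rows, in this order:
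\begin{itemize}
\item the \emph{probe row} $e_0^\top$;
\item the $K$ \emph{test rows} $\Gamma\Diag(1,\varrho,\dots,\varrho)$;
\item for each $B\in\cB$, the $K$ \emph{set rows} $\Gamma\Diag(\ones_B)$, where $\ones_B$ is the indicator vector of $B$.
\end{itemize}
The test rows have rank $n$, so $A$ is non-degenerate. It has $m=1+K(|\cB|+1)\le n^4$ rows.

For $x>0$ and $\xi\in\R^N_{>0}$, let $M(x,\xi):=\Diag(x,\xi_1/k,\dots,\xi_N/k)$. Then
\begin{equation}\label{eq:values}
a^\top M(x,\xi)\,a=\begin{cases}x&\text{for the probe row},\\ x+\kappa\bar\xi&\text{for a test row},\\ \xi[B]&\text{for a set row of }B.\end{cases}
\end{equation}

\begin{lemma}\label{lem:diag}
The matrix $M_*$ equals $M(x,\xi)$ for some $x$ and $\xi$. With $t:=x+\kappa\bar\xi$, the probe row has Lewis weight $x^{p/2}$, each test row has Lewis weight $t^{p/2}$, and
\begin{equation}\label{eq:zero}
1/x=Kt^\beta+x^\beta .
\end{equation}
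\end{lemma}

\begin{proof}
On positive diagonal matrices, $\mathcal F_{\rm mat}$ tends to infinity as any entry tends to $0$ or $\infty$. So it has a minimizer $M$ among them. By \eqref{eq:values}, $a^\top Ma$ is constant on each group of rows. The sum of $aa^\top$ over a group is diagonal. Hence $\nabla\mathcal F_{\rm mat}(M)$ is diagonal, and its diagonal vanishes by the choice of $M$. Therefore $M=M_*$. Equation \eqref{eq:zero} is the $(0,0)$ entry of $\nabla\mathcal F_{\rm mat}(M_*)=0$.
\end{proof}

\subsection{The accepting and rejecting cases}

In this subsection $p\ge6\zeta^{-1}\ln m$, so that $\beta\ge2\zeta^{-1}\ln m$. The symbols $x,\xi,t$ are as in Lemma~\ref{lem:diag}, and $J_0:=-\frac Nn\ln k$.

\begin{lemma}\label{lem:yes}
If $\cB$ is partitionable, then $\sigma_p(A)_1\ge n^{-p/8}$, $\sigma_p(A)_2\le n^{-3/4}$, and $\cJ(A)\le J_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:values}, $\xi[B]\le1$ for every $B\in\cB$. Averaging over the partition gives $\bar\xi\le1$, so $t\le x+1-\zeta$. If $x\le\zeta/2$, then $Kt^\beta\le Ke^{-\beta\zeta/2}\le1$. Equation \eqref{eq:zero} then gives $1/x\le2$, a contradiction. Hence $x>\zeta/2\ge n^{-1/4}$, and the probe row has weight at least $n^{-p/8}$. By \eqref{eq:zero}, each test row has weight $t^{p/2}\le t^\beta\le1/(Kx)\le n^{-3/4}$.

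Now let $M$ be feasible in the definition of $\cJ(A)$. Averaging the constraints over the set rows of $B$ gives $\sum_{j\in B}M_{jj}\le1$. Summing over the partition gives $\sum_{j\ge1}M_{jj}\le N/k$. The probe row gives $M_{00}\le1$. By Hadamard's inequality and the AM--GM inequality, $\det M\le k^{-N}$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\cB$ is $\gamma$-deficient, then $\sigma_p(A)_1\le n^{-3p/8}$, $\sigma_p(A)_2\ge0.45$, and $\cJ(A)\ge J_0+\zeta/3$.
\end{lemma}

\begin{proof}
Let $u$ witness the deficiency, and set $\xi':=\ones+\frac\gamma{1000}(u-\bar u\ones)$. Then $\xi'$ has average $1$, and $\xi'[B]\le1-100\zeta$ for all $B\in\cB$. We have $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$, and $u$ has variance at most $1$. Therefore
\[
\sum_{j=1}^N\ln\xi'_j\ge-N\gamma^2/10^6=-N\zeta/10 .
\]
Consider $M':=M\big(\zeta/2,\,(1+\zeta/2)\xi'\big)$. By \eqref{eq:values} and $\kappa\le1-\zeta$,
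\begin{equation}\label{eq:slack}
a^\top M'a\le1\ \text{ for every row},\qquad a^\top M'a\le1-99\zeta\ \text{ for every set row}.
\end{equation}
By \eqref{eq:n}, $\ln(2/\zeta)\le2/\zeta\le\zeta^3n/8$. Hence
\[
\logdet M'\ge nJ_0+N\big(\ln(1+\zeta/2)-\zeta/10\big)-\ln(2/\zeta)\ge n(J_0+\zeta/3).
\]
This proves the claim about $\cJ(A)$.

Next we compare $M'$ with $M_*$. Since $t\le1$, we have $x\le1$ and $\bar\xi\le1/\kappa$. By the AM--GM inequality, $\logdet M_*\le nJ_0+N\ln(1/\kappa)\le n(J_0+3\zeta)$. Thus $\det(M'M_*^{-1})^{1/n}\ge1-3\zeta$.

Let $Y$ be the sum of $[v_*]_i$ over all set rows. Lemma~\ref{lem:facts}(i),(ii) and \eqref{eq:slack} give
\[
(1-3\zeta)n\le\sum_i[v_*]_i\,a_i^\top M'a_i\le nm^{2/p}-99\zeta Y\le(1+\zeta)n-99\zeta Y .
\]
So $Y\le4n/99$. Since $\sigma_p(A)\le v_*$, the set rows have total Lewis weight at most $4n/99$. The probe row has weight at most $1$, and all the weights sum to $n$. Therefore $Kt^{p/2}\ge0.9n$, and each test row has weight at least $0.45$.

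Finally, \eqref{eq:zero} gives $x\le1/(Kt^\beta)\le1/(0.9n)\le n^{-3/4}$. So the probe row has weight at most $n^{-3p/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the construction above to the system from Proposition~\ref{prop:sets}. The number of rows is polynomial in the size of that system and in $1/\gamma$. Each entry can be computed in space $O(\log m)$. Since $m\ge S$, we have $1/\zeta=O(T^2\log^2m)$. So $p\ge CT^2\log^3m$ implies $p\ge6\zeta^{-1}\ln m$ when $C$ is large enough. By \eqref{eq:n}, $n^{-3/4}\le0.01$. The theorem now follows from Lemmas~\ref{lem:yes} and~\ref{lem:no}.
\end{proof}

\section{Consequences for parallel algorithms}\label{sec:cons}

By Theorem~\ref{thm:main}, an algorithm that beats $\sqrt p$ lowers the depth of every circuit by a polynomial factor. The result is again a circuit, so the speedup can be repeated.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
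We may assume $c<1/2$. Given a circuit of size $S$ and depth $T$, form the matrix $A$ of Theorem~\ref{thm:main}. In cases (a) and (b), let $p\ge4$ be the least even integer that is at least $CT^2\log^3m$. In case (c), let $\eps=1/(4CT^2\log^2m)$.

In each case one comparison determines the output of the circuit. In case (a) we compare the approximation of $\sigma_p(A)_1$ with $n^{-p/4}$, which works because $m^{p/40}\le n^{p/10}$. In case (b) we compare the approximation of $\sigma_p(A)_2$ with $0.23$. In case (c) we compare with $J_0+2\eps$, computed to accuracy $\eps/2$.

The map from the input of the circuit to $A$ has circuits of size $\poly(m)$ and depth $O(\log^2m)$. Composing the three steps, we uniformly obtain an equivalent circuit with
\begin{equation}\label{eq:speed}
\text{size }\poly(m)\qquad\text{and}\qquad\text{depth }O(T^{1-2c}\log^{b}m),
\end{equation}
where the constant $b\ge2$ depends only on the assumed algorithm.

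For a language in $\NC^j$, we have $S=\poly(\ell)$ and $T=O(\log^j\ell)$. Hence $m=\poly(\ell)$, and \eqref{eq:speed} gives logspace-uniform circuits of polynomial size and depth $O(\log^{(1-2c)j+b}\ell)$. Thus $\NC^j\subseteq\NC^{j-1}$ whenever $j\ge(b+1)/(2c)$, and the hierarchy collapses.

For the second conclusion, let $\mathcal Q(a)$ be the class of languages with circuits of size $2^{\polylog(\ell)}$ and depth $O(\ell^a)$ that are constructible in space $\polylog(\ell)$. Every language in $\PP$ belongs to some $\mathcal Q(a)$. For such circuits $m=2^{\polylog(\ell)}$, so \eqref{eq:speed} gives $\mathcal Q(a)\subseteq\mathcal Q((1-c)a)$. Applying this a constant number of times shows that $\PP\subseteq\mathcal Q(a)$ for every $a>0$. Languages in $\mathcal Q(a)$ can be decided in space $O(\ell^a)$.
\end{proof}

If the assumed circuits are non-uniform, the same proof collapses the non-uniform $\NC$ hierarchy. This also covers bounded-error randomized algorithms: take the majority of polynomially many parallel runs and fix the random bits.

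\section{An algorithm that matches the lower bound}\label{sec:alg}

In this section we prove Theorem~\ref{thm:upper}. We minimize the potential used in~\cite{FLPS22,GSZ26},
\[
F(v):=f(v)+R(v),\qquad f(v):=-\logdet G(v),\qquad R(v):=\frac1{1+\alpha}\sum_iv_i^{1+\alpha} .
\]
Its gradient is $v^\alpha-\tau(v)$, so its minimizer is $v_*$. Let $D_R(u,v):=R(u)-R(v)-\ip{v^\alpha}{u-v}$ be the Bregman divergence of $R$. The facts about $f$ and $\tau$ that we need are in Lemma~\ref{lem:calc}. Set
\[
\delta:=\Big(\frac{\eps}{100mp}\Big)^2,\qquad\Lambda:=\ln\frac1\delta\ge10,\qquad\lambda:=\frac\Lambda\beta,\qquad\theta:=\frac1{\sqrt\beta},\qquad\eta:=\frac1{100\Lambda}.
\]
By~\cite[Theorem 1]{GSZ26}, $O(p^2\log(mp/\eps))$ leverage score computations give an $\eps$-estimate for $p\ge4$. If $\beta<100\Lambda$, this is already $O(\sqrt p\,\Lambda^3)$. We therefore assume $\beta\ge100\Lambda$, so that $\lambda\le1/100$.

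The algorithm maintains two vectors $x,y\in\R^m_{>0}$. Given these, define for $z\ge0$
\[
c(z):=(1-\theta)y+\theta\,\tau\big((1-\theta)x+\theta z\big),\qquad\hat c(z):=\max\{c(z),e^{-\lambda}\ones\},\qquad\nu(z):=\hat c(z)-c(z).
\]
Note that $e^{-\lambda}=\delta^\alpha$. An exact implicit step would solve $z=\hat c(z)^\beta$. We measure the error of a vector $z\ge\delta\ones$ by
\[
\err(z):=D_R\big(z,\hat c(z)^\beta\big)+\ip{\nu(z)}{z-\delta\ones}.
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Implicit accelerated method for Lewis weights}\label{alg}
\KwIn{non-degenerate $A\in\R^{m\times n}$, $p\ge4$, and $\eps\in(0,1)$, with $\beta\ge100\Lambda$}
$x\leftarrow\ones$, $y\leftarrow\ones$\;
\For{$\lceil\Lambda/\theta\rceil$ iterations}{
 $s\leftarrow\ones$\;
 \lFor{$\lceil26\Lambda/\eta\rceil$ iterations}{$s\leftarrow(1-\eta)s+\eta\,\hat c(s^\beta)$}
 $z\leftarrow s^\beta$, and then $(x,y)\leftarrow\big((1-\theta)x+\theta z,\ \hat c(z)\big)$\;
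}
\Return{$\tau(x)^{p/2}$}
\end{algorithm}

\subsection{Progress of an outer step}

Let $u:=\max\{v_*,\delta\ones\}$, so that $\delta\ones\le u\le\ones$. Define $E(x,y):=F(x)-F(u)+D_R(u,y^\beta)$.

\begin{lemma}\label{lem:outer}
Let $z\ge\delta\ones$, $x_+:=(1-\theta)x+\theta z$, and $y_+:=\hat c(z)$. Then $E(x_+,y_+)\le(1-\theta)E(x,y)+\err(z)$.
\end{lemma}

\begin{proof}
Bound $f(x)$ and $f(u)$ from below by the tangent plane of $f$ at $x_+$, and use the convexity of $R$. This gives
\[
F(x_+)-F(u)\le(1-\theta)\big(F(x)-F(u)\big)+\theta\big(R(z)-R(u)\big)+\ip{\theta\tau(x_+)}{u-z}.
\]
Substitute $\theta\tau(x_+)=y_+-(1-\theta)y-\nu(z)$, and apply the identity
\[
\ip{y}{u-z}=R(u)-R(z)-D_R(u,y^\beta)+D_R(z,y^\beta)
\]
to both $y$ and $y_+$. The terms $R(u)-R(z)$ cancel, leaving
\[
E(x_+,y_+)\le(1-\theta)E(x,y)+D_R(z,y_+^\beta)-(1-\theta)D_R(z,y^\beta)+\ip{\nu(z)}{z-u}.
\]
The lemma follows because $D_R\ge0$, $\nu(z)\ge0$, and $u\ge\delta\ones$.
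\end{proof}

\subsection{Convergence of the inner loop}

\begin{lemma}\label{lem:inner}
If $c(0)\le(1+4\lambda)\ones$, then the inner loop produces $z\ge\delta\ones$ with $\err(z)\le\theta\delta$.
\end{lemma}

\begin{proof}
Since $c(z)\le c(0)$, all entries of $\hat c(z)$ and of $s$ lie in $I:=[e^{-\lambda},1+4\lambda]$. This interval has length at most $5\lambda$, and the map $s\mapsto s^\beta$ takes it into $[\delta,\delta^{-4}]$. Consider the convex function
\[
\Phi(z):=f\big((1-\theta)x+\theta z\big)-(1-\theta)\ip yz+R(z),\qquad\nabla\Phi(z)=z^\alpha-c(z).
\]
Its minimizer $z_*$ over $z\ge\delta\ones$ satisfies $z_*^\alpha=\hat c(z_*)$, so $z_*\le\delta^{-4}\ones$.

Fix one inner step $s\to s_+$. Write $z=s^\beta$, $z_+=s_+^\beta$, $d=z-z_+$, $\hat c=\hat c(z)$, and $\nu=\nu(z)$. Each entry of $s$ moves by at most $5\lambda\eta$. Since $\beta\lambda\eta=1/100$, the mean value theorem gives
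\begin{equation}\label{eq:move}
|d_i|\le2\beta z_i\,|s_i-[s_+]_i|\le z_i/10 .
\end{equation}
We split $\ip{\nabla\Phi(z)}d=\Delta_1+\Delta_2$, where
\[
\Delta_1:=\ip{s-\hat c}{d}=\frac{D_R(z,z_+)+D_R(z_+,z)}\eta,\qquad\Delta_2:=\ip\nu d .
\]
If $\nu_i>0$, then $\hat c_i^\beta=\delta$, and the convexity of $s\mapsto s^\beta$ gives $d_i\ge\eta(z_i-\delta)\ge0$. Hence
\begin{equation}\label{eq:floor}
\Delta_2\ge\eta\ip\nu{z-\delta\ones}\ge0 .
\end{equation}

\emph{Descent.} Let $Q:=\nabla^2f((1-\theta)x+\theta z)$. This matrix has nonnegative entries, and the Jacobian of $c$ at $z$ is $-\theta^2Q$. Each $c_i$ is convex, so
\[
\theta^2(Qz)_i\le c_i(0)-c_i(z)\le5\lambda+\nu_i .
\]
Using $2|d_id_j|\le d_i^2z_j/z_i+d_j^2z_i/z_j$ and then \eqref{eq:move}, we obtain
\[
\theta^2d^\top Qd\le\sum_i(5\lambda+\nu_i)\frac{d_i^2}{z_i}\le10\lambda\beta\eta\,\Delta_1+\frac{\Delta_2}{10}=\frac{\Delta_1+\Delta_2}{10}.
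\]
Along the segment from $z$ to $z_+$, the Hessian of $f$ is at most $0.9^{-2}Q\preceq2Q$, by Lemma~\ref{lem:calc}. So the second-order Taylor remainder of $\Phi$ is at most $\theta^2d^\top Qd+D_R(z_+,z)$. Since $D_R(z_+,z)\le\eta\Delta_1$,
\begin{equation}\label{eq:descent}
\Phi(z_+)\le\Phi(z)-(\Delta_1+\Delta_2)/2 .
\end{equation}

\emph{Contraction.} We have $s-s_+=\eta(\nabla\Phi(z)-\nu)$. The three-point identity for $D_R$ therefore reads
\[
D_R(z_*,z_+)=D_R(z_*,z)+D_R(z,z_+)+\eta\ip{\nabla\Phi(z)-\nu}{z_*-z}.
\]
Since $\Phi-R$ is convex,
\begin{equation}\label{eq:sc}
\ip{\nabla\Phi(z)}{z-z_*}\ge\Phi(z)-\Phi(z_*)+D_R(z_*,z).
\end{equation}
Together with \eqref{eq:floor} and $z_*\ge\delta\ones$, this gives
\[
D_R(z_*,z_+)\le(1-\eta)D_R(z_*,z)-\eta\big(\Phi(z)-\Phi(z_*)\big)+\Delta_1+\Delta_2 .
\]
Let $\Psi(z):=D_R(z_*,z)+2(\Phi(z)-\Phi(z_*))$. Adding twice \eqref{eq:descent} yields $\Psi(z_+)\le(1-\eta/2)\Psi(z)$. Initially $\Psi\le4m\delta^{-4}$, by \eqref{eq:sc} and $\|\nabla\Phi(\ones)\|_\infty\le2$. So $\Psi\le4m\delta^9$ when the loop ends.

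\emph{The error.} Let $z$ be the final iterate, and consider one further step from it. The derivative of $s\mapsto s^\beta$ varies on $I$ by a factor of at most $e^{5\lambda\beta}=\delta^{-5}$. Thus $|z_i-\hat c_i^\beta|\le\delta^{-5}|d_i|/\eta$, and
\[
D_R(z,\hat c^\beta)\le\ip{s-\hat c}{z-\hat c^\beta}\le\delta^{-5}\Delta_1/\eta .
\]
By \eqref{eq:floor}, \eqref{eq:descent}, and $\Phi(z_+)\ge\Phi(z_*)$,
\[
\err(z)\le\frac{\Delta_1+\Delta_2}{\delta^5\eta}\le\frac{\Psi(z)}{\delta^5\eta}\le\frac{4m\delta^4}\eta\le\theta\delta .
\]
The last step uses that each of $4m$, $1/\eta$, and $1/\theta$ is at most $1/\delta$.
\end{proof}

\subsection{Correctness and complexity}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show by induction that the hypothesis of Lemma~\ref{lem:inner} holds in every outer iteration. By the homogeneity of $\tau$, we have $c(0)=(1-\theta)y+\frac\theta{1-\theta}\tau(x)$. In the first iteration $\tau(x)=\sigma(A)\le\ones$, so each entry of $c(0)$ is at most $1+2\theta^2\le1+4\lambda$.

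Since $f$ is nonincreasing, $E(\ones,\ones)\le m$ and $F(u)\le F(v_*)+m\delta$. Suppose the hypothesis held in the first $j$ iterations. By Lemmas~\ref{lem:outer} and~\ref{lem:inner}, the resulting pair satisfies
\begin{equation}\label{eq:E}
F(x)-F(v_*)+D_R(u,y^\beta)\le E(x,y)+m\delta\le(1-\theta)^jm+(m+1)\delta\le2m .
\end{equation}
If some $y_i$ exceeded $e^\lambda$, then $y_i^\beta>1/\delta$. That coordinate would contribute at least $y_i\big(\frac{y_i^\beta}{1+\beta}-u_i\big)>2m$ to $D_R(u,y^\beta)$, contradicting \eqref{eq:E}. So $y\le e^\lambda\ones$.

Let $y_-\ge e^{-\lambda}\ones$ be the previous value of $y$. The update rule gives $\theta\tau(x)\le y-(1-\theta)y_-$. Hence, in iteration $j+1$,
\[
c(0)\le\Big(1-\theta+\frac1{1-\theta}\Big)y-y_-\le\big((2+2\theta^2)e^\lambda-e^{-\lambda}\big)\ones\le(1+4\lambda)\ones,
\]
where we used $\theta^2\le\lambda/10$ and $\lambda\le1/100$. This completes the induction.

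At termination, \eqref{eq:E} gives $F(x)-F(v_*)\le3m\delta$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $M_*G(x)$. Since $\nabla F(v_*)=0$ and $R$ is convex,
\[
F(x)-F(v_*)\ge f(x)-f(v_*)-\ip{\nabla f(v_*)}{x-v_*}=\sum_j(\mu_j-1-\ln\mu_j).
\]
It follows that $|\mu_j-1|\le2\sqrt{3m\delta}\le\eps/(25p)$ for all $j$. So $t_i/\tau_i(x)$ lies within $1\pm\eps/(25p)$, and $\tau(x)^{p/2}$ is an $\eps$-estimate by \eqref{eq:basic}. The number of evaluations of $\tau$ is $O(\frac\Lambda\theta\cdot\frac\Lambda\eta)=O(\sqrt p\,\Lambda^3)$.

For the circuit bound, note that Algorithm~\ref{alg} uses only positive linear combinations, maxima, the map $\tau$, and the powers $\beta$ and $p/2$. The same holds for the algorithm of~\cite{GSZ26}, whose update is a convex combination of $v$ and $\tau(v)^\beta$. Each of these operations is $p$-Lipschitz in the metric $\|\ln v-\ln v'\|_\infty$. So if there are $r$ vector operations, rounding all constants and intermediate results to $O(r\log p+\log(1/\eps))$ significant bits changes the output by a factor $1\pm\eps$. All numbers then have polynomial bit length, and each operation is in $\NC$; for $\tau$ this is~\cite{Csa76}. Rescaling $\eps$ gives the claim.

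Finally, to approximate $\cJ(A)$, take the least even $p\ge\max\{4,4\eps^{-1}\ln m\}$ and compute an $(\eps/4)$-estimate $\widehat w$. By Lemma~\ref{lem:facts}(iii), $-\frac1n\logdet G(\widehat w^{1-2/p})$ is within $0.9\eps$ of $\cJ(A)$. This quantity can be evaluated to accuracy $0.1\eps$ in $\NC$.
\end{proof}

\section{Conclusion}

Computing $\ell_p$-Lewis weights is as sequential as evaluating a general circuit of depth about $\sqrt p$, and no more so. Any polynomial improvement over $\sqrt p$, even for extremely coarse approximations, would speed up all of parallel computation. The same holds for the John ellipsoid with $\eps^{-1/2}$ in place of $\sqrt p$.

Our results leave two gaps. The upper and lower bounds differ by logarithmic factors. Also, the reduction has polynomial size only for circuits of polylogarithmic depth, so it does not by itself give $\PP$-completeness under logspace reductions.

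\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:facts}
For every non-degenerate $A$ and every $p\ge4$:
\begin{itemize}
\item[(i)] $\ones^\top v_*\le nm^{2/p}$.
\item[(ii)] $\det(MM_*^{-1})^{1/n}\le\frac1n\sum_i[v_*]_i\,a_i^\top Ma_i$ for every $M\succ0$.
\item[(iii)] $0\le\cJ(A)-\frac1n\logdet M_*\le\frac2p\ln m$.
\item[(iv)] $(\sqrt m\,\sigma(A)_i)^{p/2}$ is within a factor $m^{p/4}$ of $\sigma_p(A)_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from H\"older's inequality and $\sum_i\sigma_p(A)_i=n$. Part (ii) is the AM--GM inequality for the eigenvalues of $MM_*^{-1}=MG(v_*)$. In (iii), the lower bound holds because $M_*$ is feasible, and the upper bound follows from (i) and (ii).

For (iv), $v_*\le\ones$ gives $M_*\succeq(A^\top A)^{-1}$. Also $\tr(M_*A^\top A)=\sum_it_i\le m$ gives $M_*\preceq m(A^\top A)^{-1}$. Hence $\sigma(A)_i\le t_i\le m\,\sigma(A)_i$, and we apply \eqref{eq:basic}.
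\end{proof}

\begin{lemma}\label{lem:calc}
On $\R^m_{>0}$, the function $f(v)=-\logdet G(v)$ is convex, with $\nabla f=-\tau$ and $[\nabla^2f(v)]_{ij}=(a_i^\top G(v)^{-1}a_j)^2$. Each $\tau_i$ is convex, nonincreasing, and homogeneous of degree $-1$. If $v'\ge\mu v$ with $\mu>0$, then $\nabla^2f(v')\preceq\mu^{-2}\nabla^2f(v)$.
\end{lemma}

\begin{proof}
The formulas follow by differentiation. We have $\tau_i(v)=\max_\omega\{2a_i^\top\omega-\omega^\top G(v)\omega\}$, which is a maximum of nonincreasing affine functions of $v$. Homogeneity is immediate.

For $d\in\R^m$ and $Z:=A^\top\Diag(d)A$, we have $d^\top\nabla^2f(v)d=\tr(G(v)^{-1}ZG(v)^{-1}Z)\ge0$. This expression is monotone in each occurrence of $G(v)^{-1}$ in the semidefinite order. The last claim follows because $G(v')^{-1}\preceq\mu^{-1}G(v)^{-1}$.
\end{proof}

\end{document}
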